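\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphconj}[alphthm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\wcone}{\mathcal O_\Gamma M}
\newcommand{\Croe}{C^*_{\rm Roe}}
\newcommand{\Cfp}{C^*_{\rm fp}}
\newcommand{\Qroe}{Q_{\rm Roe}}
\newcommand{\Qfp}{Q_{\rm fp}}
\newcommand{\Cr}{C^*_r\Gamma}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathfrak G}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Coarse Baum--Connes and a bilateral shift]{Coarse Baum--Connes and warped cones: a bilateral shift that is not an index}
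\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitsios, Schick and Vigolo proved that coarse assembly is not surjective in odd degree for warped cones of free, strongly ergodic actions of groups with property~A. We give a short proof, in which the missing class is that of an explicit bilateral shift. It uses no decomposition of the cone and no $L^2$-index theorem.
\end{abstract}

\maketitle

Index theory on a non-compact space $X$ takes its values in the K-theory of the \emph{Roe algebra} $\Croe(X)$, which depends only on the large scale geometry of $X$. The classes that occur as indices form the image of the \emph{coarse assembly map}
\[
\mu_c\colon KX_*(X)\to K_*(\Croe(X)).
\]
The coarse Baum--Connes conjecture predicted that this map is bijective when $X$ has bounded geometry \cite{HR95}. That is true if $X$ coarsely embeds into Hilbert space \cite{Yu}, but surjectivity fails for suitable expanders \cite{HLS,WY}. These are disjoint unions of finite graphs, and the class that is missed comes from the projection that averages over each graph.

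\smallskip

Roe's \emph{warped cones} \cite{Roe} are connected spaces that can carry a similar projection. Let $(M,\varrho)$ be a compact connected Riemannian manifold of positive dimension, and let $\Gamma$ be a group with a finite symmetric generating set $S$, acting on $M$. Give $M\times[1,\infty)$ the cone metric $t^2\varrho+dt^2$. The warped cone $\wcone$ is this set with the largest distance $\delta$ that is bounded by the cone distance and satisfies $\delta((a,t),(sa,t))\le 1$ for $s\in S$.

\begin{alphconj}[Roe, Dru\c{t}u--Nowak \cite{DN}]\label{conj}
If the action preserves the volume and has a spectral gap, then $\mu_c$ is not surjective for $\wcone$.
\end{alphconj}

Under additional hypotheses, the analogous statement for a sparse union of level sets was proved by Sawicki \cite{Saw} and extended by Li, Vigolo and Zhang \cite{LVZ}. On the whole cone, Kitsios, Schick and Vigolo \cite{KSV} found that the averaging projection has trivial K-theory class. They nevertheless proved that surjectivity fails, in odd degree, for free strongly ergodic actions of groups with property~A. The purpose of this note is to give a simpler proof of their theorem.

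Fix $o\in M$. For each integer $t\ge1$, let $\eta_t$ be the normalized constant function on the level $M\times\{t\}$, and let $\xi_t$ be a unit vector of mean zero on that level, supported next to $(o,t)$. Let $U$ be the unitary on $\bigoplus_t L^2(M\times\{t\})$ that acts by
\[
\cdots\mapsto\xi_3\mapsto\xi_2\mapsto\xi_1\mapsto\eta_1\mapsto\eta_2\mapsto\eta_3\mapsto\cdots
\]
and fixes the orthogonal complement of these vectors.

\begin{alphthm}\label{thm:main}
Suppose that $\Gamma$ has property~A and acts freely and strongly ergodically on $M$ by diffeomorphisms, or just by Lipschitz homeomorphisms. Then $U-1\in\Croe(\wcone)$, and no non-zero multiple of $[U]$ lies in the image of
\[
\mu_c\colon KX_1(\wcone)\to K_1(\Croe(\wcone)).
\]
In particular, this map is not surjective.
\end{alphthm}

\begin{remark*}
The proof in \cite{KSV} cuts the cone at the heights $2^n$, computes the resulting Mayer--Vietoris sequence, and uses its compatibility with assembly. This reduces the problem to the sparse cone, where two traces are compared as in \cite{WY,Saw,LVZ}. One of the traces is built from operator norm localization, and the comparison is Atiyah's $L^2$-index theorem. Bunke's motivic version \cite{Bu2} follows the same plan, with the transfers and index theorem of \cite{Bu1}.

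We use none of these steps. Beyond the definition of $\mu_c$ and basic K-theory, we quote two results: groups with property~A are exact, and the averaging projection belongs to the Roe algebra. The second is also the starting point of \cite{KSV}.
\end{remark*}

The obstruction is a single endomorphism of a K-theory group.

\begin{notation*}
All tensor products of $C^*$-algebras are minimal. We put
\[
\Qroe\coloneqq\Croe(\wcone)/\K,\qquad B\coloneqq\Cr\otimes\Cr\otimes\cdots,
\]
where $\K$ denotes the compact operators. We define $j\colon\Croe(\wcone)\to\Qroe\otimes B$ by $j(T)\coloneqq(T+\K)\otimes1$.
\end{notation*}

If the action is free, two nearby points far out in the cone differ by a well-defined element of $\Gamma$. Recording this element in each matrix entry of an operator gives a coaction $\Phi\colon\Qroe\to\Qroe\otimes\Cr$. We compare it with the trivial coaction $\iota(a)\coloneqq a\otimes1$. Since $\Cr\otimes B=B$, the difference
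\[
N\coloneqq(\Phi\otimes\id_B)_*-(\iota\otimes\id_B)_*
\]
is an endomorphism of $K_*(\Qroe\otimes B)$.

\begin{alphthm}\label{thm:nil}
Suppose that $\Gamma$ has property~A and acts freely on $M$ by Lipschitz homeomorphisms. For every $\alpha$ in the image of $\mu_c$ there is $n\ge1$ with $N^nj_*\alpha=0$.
\end{alphthm}

The reason is that a Rips complex is covered by finitely many sets on which $\Phi$ is conjugate to $\iota$. Theorem~\ref{thm:main} follows quickly. Modulo compact operators, $U$ is the product of a shift along the $\eta_t$ and a backward shift along the $\xi_t$. The map $N$ kills the class of the second and multiplies the class of the first by $-1$, and the first has non-zero index.

Several ingredients come from earlier work. Playing the averaging projections against rank-one projections supported near a point is an idea of \cite{KSV}. The map $\Phi$ is a form of Higson's lifting homomorphism (see \cite{WY,Saw}). The grading behind it appears in the crossed product description of \cite{dLVW}, and its boundedness follows from a standard argument for free actions (compare \cite{AS}). Antonini, Azzali and Skandalis \cite{AAS1,AAS2} showed, with real coefficients, that twisting by the regular representation acts trivially on free and proper algebras. Theorem~\ref{thm:nil} is an elementary substitute for such a statement, modelled on the nilpotence of virtual vector bundles of rank zero.

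\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:background} fixes a model for the Roe algebra and states the results we quote. Section~\ref{sec:coaction} constructs $\Phi$ and shows that it kills the averaging projection. Theorem~\ref{thm:nil} is proved in Section~\ref{sec:nil} and Theorem~\ref{thm:main} in Section~\ref{sec:consequences}.

\section{Background and known results}\label{sec:background}

Throughout, $\Gamma$ acts freely on $M$ by Lipschitz homeomorphisms. We write $d$ for the distance on $M$, $\nu$ for the normalized volume, and $|\gamma|$ for the word length.

\begin{lemma}\label{lem:chains}
For every integer $R\ge0$ there is $C_R$ with the following property. If $\delta((a,t'),(b,t))\le R$, then $|t-t'|\le R$ and $d(a,\gamma b)\le C_R/t$ for some $|\gamma|\le R$.
\end{lemma}

\begin{proof}
The distance $\delta$ is the infimum of the lengths of chains made of paths in the cone and of jumps by generators, where a jump has length one. Jumps preserve the height, so $|t-t'|\le R$. A chain from $(b,t)$ to $(a,t')$ of length less than $R+1$ has at most $R$ jumps, and stays at height at least $\max\{1,t-R-1\}\ge t/(R+2)$. Its paths therefore project to paths in $M$ of total length at most $(R+1)(R+2)/t$. Take for $\gamma$ the product of the jumps, and let $C_R\coloneqq L^R(R+1)(R+2)$, where $L\ge1$ is a Lipschitz constant for the generators.
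\end{proof}

For each integer $t\ge1$, choose a maximal $1/t$-separated subset of $M$ and partition $M\times\{t\}$ into the corresponding Voronoi cells. Each cell has non-empty interior and lies within $\delta$-distance $1$ of its centre. Let $Z\subset\wcone$ be the set of all centres, and write $\bar z\in M$ for the first coordinate of $z\in Z$. The set $Z$ is coarsely dense. By Lemma~\ref{lem:chains} and volume comparison in $M$, it has \emph{bounded geometry}: for each $R$, its balls of radius $R$ have uniformly bounded cardinality.

Let $H_z$ be the $L^2$-space of the cell of $z$, which is infinite dimensional, and put
\[
H\coloneqq L^2(M,\nu)\otimes\ell^2(\mathbb N_{\ge1})=\bigoplus_{z\in Z}H_z .
\]
We regard operators on $H$ as matrices $(T_{xy})_{x,y\in Z}$. An operator has \emph{finite propagation} if for some $R$ we have $T_{xy}=0$ whenever $\delta(x,y)>R$. By bounded geometry, any such matrix with uniformly bounded entries defines an operator, of norm at most $\sup\|T_{xy}\|$ times a constant depending on $R$. Let $\Cfp$ be the closure of the finite propagation operators. The Roe algebra $\Croe=\Croe(\wcone)$ is the closure of those with compact entries, and is an ideal of $\Cfp$.

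The closure $\mathcal I$ of the operators with finitely many non-zero entries is another ideal. It contains every finite propagation operator whose entries tend to zero, and $\mathcal I\cap\Croe=\K$. Hence
\[
\Qroe\subseteq\Qfp\coloneqq\Cfp/\mathcal I .
\]
We use the same symbol for an operator and for its image in a quotient.

Let $m$ be the projection of $L^2(M,\nu)$ onto the constants. The \emph{averaging projection} is $\G\coloneqq m\otimes1\in\mathcal B(H)$. The action is \emph{strongly ergodic} if, for measurable sets $A_k\subseteq M$, the condition $\nu(A_k\triangle\gamma A_k)\to0$ for all $\gamma$ forces $\nu(A_k)(1-\nu(A_k))\to0$.

\begin{theorem}[{\cite[Theorem F]{LVZ}}]\label{thm:LVZ}
If the action is strongly ergodic, then $\G\in\Croe$.
\end{theorem}

The hypothesis is phrased in \cite{LVZ} as asymptotic expansion in measure, which is equivalent to strong ergodicity by \cite{LVZ0}.

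\begin{remark}
In the setting of Conjecture~\ref{conj} the theorem is immediate \cite{DN,Saw}. The powers of the lazy Markov operator $\Pi$ of the action converge in norm to $m$. The projection $q$ onto the functions that are constant on each cell lies in $\Croe$, and therefore so does $\G=\lim_k q(\Pi^k\otimes1)$.
\end{remark}

\begin{theorem}[\cite{Oz}, {\cite[Chapter 5]{BO}}]\label{thm:exact}
If $\Gamma$ has property~A, then $\Cr$ is exact. That is, tensoring with $\Cr$ preserves short exact sequences of $C^*$-algebras.
\end{theorem}

The finite tensor powers of $\Cr$ are then exact too, and so is their inductive limit $B$.

\section{Vanishing of the averaging projection under a coaction}\label{sec:coaction}

Since the action is free and $M$ is compact,
\begin{equation}\label{eq:free}
\min_{a\in M}d(\gamma a,\gamma'a)>0\qquad\text{whenever }\gamma\ne\gamma'.
\end{equation}
For $x,y\in Z$, choose $c(x,y)\in\Gamma$ minimizing $d(\bar x,\gamma\bar y)$ among the $\gamma$ with $|\gamma|\le\lceil\delta(x,y)\rceil$.

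\begin{lemma}\label{lem:cocycle}
Fix $R$. On the pairs with $\delta(x,y)\le R$, the function $c$ takes finitely many values, and $d(\bar x,c(x,y)\bar y)\to0$ as $x\to\infty$. Moreover,
\begin{equation}\label{eq:cocycle}
c(x,y)c(y,z)=c(x,z)
\end{equation}
for all but finitely many triples of diameter at most $R$.
\end{lemma}

\begin{proof}
The first sentence follows from the definition and Lemma~\ref{lem:chains}. It implies that the two sides of \eqref{eq:cocycle} range over a finite set, and that both move $\bar z$ to points whose distance from $\bar x$ tends to zero. By \eqref{eq:free} they eventually agree.
\end{proof}

In particular, $c(x,x)=e$ and $c(y,x)=c(x,y)^{-1}$ for all but finitely many pairs with $\delta(x,y)\le R$.

For $T$ of finite propagation, let $T_\gamma$ be obtained by keeping the entries with $c(x,y)=\gamma$ and replacing the others by zero. Then $T=\sum_\gamma T_\gamma$ is a finite sum. Let $f\in C(M)$ act on $H$ by multiplication. The oscillation of $f$ on a cell tends to zero with the height, so Lemma~\ref{lem:cocycle} gives the following identities in $\Qfp$:
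\begin{equation}\label{eq:grading}
(TT')_\gamma=\sum_{\gamma_1\gamma_2=\gamma}T_{\gamma_1}T'_{\gamma_2},\qquad
(T^*)_\gamma=(T_{\gamma^{-1}})^*,\qquad
f\,T_\gamma=T_\gamma\,(f\circ\gamma).
\end{equation}
We denote the left regular representation by $\lambda$.

\begin{proposition}\label{prop:coaction}
The formula $\Phi(T)\coloneqq\sum_\gamma T_\gamma\otimes\lambda_\gamma$ defines a $*$-homomorphism
\[
\Phi\colon\Qfp\to\Qfp\otimes\Cr
\]
that maps $\Qroe$ into $\Qroe\otimes\Cr$. If $\G\in\Cfp$, then $\Phi(\G)=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:grading}, $\Phi$ is a $*$-homomorphism on the finite propagation operators. We must bound $\|\Phi(T)\|$ by the norm of $T$ in $\Qfp$. As a matrix indexed by $\Gamma$, the element $\Phi(T)$ has entries $\Phi(T)_{g,h}=T_{gh^{-1}}$. Its norm is the supremum of the norms of its compressions to finite sets $F\subseteq\Gamma$.

Fix $F$. Take finitely many non-negative $f_i\in C(M)$ with $\sum_if_i^2=1$, and call the largest diameter of their supports the \emph{mesh}. By \eqref{eq:grading},
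\[
\sum_i(f_i\circ g^{-1})\,T_\gamma\,(f_i\circ h^{-1})=T_\gamma\sum_i(f_i\circ g^{-1}\gamma)(f_i\circ h^{-1}).
\]
The sum on the right is $1$ if $\gamma=gh^{-1}$. Otherwise, by \eqref{eq:free}, it is $0$ once the mesh is small. Only finitely many $\gamma$ occur in $T$, so for small mesh
\begin{equation}\label{eq:entries}
\Phi(T)_{g,h}=\sum_i(f_i\circ g^{-1})\,T\,(f_i\circ h^{-1})\qquad(g,h\in F).
\end{equation}
In other words, the compression of $\Phi(T)$ to $F$ is $V^*\operatorname{diag}(T,\dots,T)V$, where $V$ is the rectangular matrix $(f_i\circ h^{-1})_{i,h}$. The case $T=1$ shows that $V^*V=1$ for small mesh. This proves the bound, so $\Phi$ is defined on all of $\Qfp$. If $T$ has compact entries then so does each $T_\gamma$, which gives the claim about $\Qroe$.

Both sides of \eqref{eq:entries} are contractive in $T$. Hence, for every $T\in\Qfp$, the right side converges to the left as the mesh tends to zero. For $T=\G$ the right side is $k\otimes1$, where $k$ is the operator on $L^2(M,\nu)$ with integral kernel
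\[
k(a,b)=\sum_if_i(g^{-1}a)f_i(h^{-1}b).
\]
This kernel is bounded by $1$, and vanishes unless $d(g^{-1}a,h^{-1}b)$ is at most the mesh. As $\nu$ has no atoms, the Hilbert--Schmidt norm of $k$ tends to zero. Thus all entries of $\Phi(\G)$ vanish.
\end{proof}

\section{A nilpotence argument}\label{sec:nil}

\subsection{Setup}
From now on $\Gamma$ has property~A. Let $A$ be any $C^*$-algebra with a $*$-homomorphism $\Phi\colon A\to A\otimes\Cr$. As in the introduction, we let $\iota(a)\coloneqq a\otimes1$, identify $\Cr\otimes B$ with $B$ by shifting the factors, and obtain an endomorphism
\[
N\coloneqq(\Phi\otimes\id_B)_*-(\iota\otimes\id_B)_*\qquad\text{of }K_*(A\otimes B).
\]
If $I$ is a closed ideal with $\Phi(I)\subseteq I\otimes\Cr$, then $\Phi$ passes to $I$ and to $A/I$. The sequence
\[
0\to I\otimes B\to A\otimes B\to(A/I)\otimes B\to0
\]
is exact by Theorem~\ref{thm:exact}, and both $\Phi\otimes\id_B$ and $\iota\otimes\id_B$ map it to itself. So $N$ commutes with all the maps in its six-term sequence.

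\begin{lemma}\label{lem:nil}
Suppose that $A$ is unital and is a sum of closed ideals $I_1,\dots,I_n$. Suppose that there are unitaries $\sigma_i\in A\otimes\Cr$ with $\Phi(a)=\sigma_i(a\otimes1)\sigma_i^*$ for all $a\in I_i$. Then $N^n=0$ on $K_*(A\otimes B)$.
\end{lemma}

\begin{proof}
Conjugation by a unitary multiplier acts trivially on K-theory, so $N=0$ on $K_*(I_1\otimes B)$. This settles the case $n=1$. In general, $N^{n-1}=0$ on $K_*((A/I_1)\otimes B)$ by induction. Hence the image of $N^{n-1}$ on $K_*(A\otimes B)$ comes from $K_*(I_1\otimes B)$, and is killed by $N$.
\end{proof}

\subsection{Nilpotence on Rips complexes}
We recall the definition of $\mu_c$ from \cite{HR95} and \cite[Chapter 12]{HR00}. The Rips complex $P=P_R(Z)$ has a simplex for each subset of $Z$ of diameter at most $R$, and is coarsely identified with $Z$. The group $KX_*(\wcone)$ is the direct limit over $R$ of the K-homology groups $K_*(P)$.

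Let $\varphi_z$ be the barycentric coordinate of the vertex $z$. Partition $P$ into Borel sets $P_z$ according to the largest coordinate, breaking ties by an ordering of $Z$. Take a non-degenerate faithful representation of $C_0(P)$ of infinite multiplicity on a separable Hilbert space, and identify its spectral subspace over $P_z$ with $H_z$. This makes $H$ an ample module over $P$, with Roe algebra $\Croe$. Bounded continuous functions on $P$ act by block diagonal operators, and $\varphi_z$ vanishes on $H_x$ unless $\delta(x,z)\le R$.

An operator is \emph{pseudolocal} if it commutes with $C_0(P)$ modulo $\K$. Let $D^*(P)$ be the closure of the pseudolocal operators of finite propagation. On $K_*(P)$, the map $\mu_c$ is the composition
\begin{equation}\label{eq:assembly}
K_*(P)\cong K_{*+1}(D^*(P)/\Croe)\xrightarrow{\ \partial\ }K_*(\Croe).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
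Choose $R$ such that $\alpha$ comes from $K_*(P)$. Let $Q_P$ be the image of $D^*(P)$ in $\Qfp$, and put $E\coloneqq Q_P/\Qroe$.

Functions on $P$ act block diagonally, and each $P_z$ is relatively compact. So a finite propagation operator $T$ is pseudolocal if and only if $fT_{xy}-T_{xy}f$ is compact for all $x,y$ and all bounded continuous $f$. This has two consequences. First, each $T_\gamma$ is pseudolocal when $T$ is, so $\Phi$ restricts to $Q_P$ and descends to $E$. Second, bounded continuous functions on $P$ are central in $E$.

By bounded geometry, we can partition $Z$ into finitely many sets $Z_1,\dots,Z_n$ in each of which distinct points are more than $2R$ apart. The functions $\psi_i\coloneqq\sum_{z\in Z_i}\varphi_z$ are continuous and add up to $1$. Hence $E$ is the sum of the ideals $I_i\coloneqq\overline{\psi_iE\psi_i}$. We check the hypothesis of Lemma~\ref{lem:nil}.

Fix $i$. If $x\in Z$ is within distance $R$ of a point of $Z_i$, call this unique point $p(x)$ and put $g(x)\coloneqq c(x,p(x))$. For the other $x$ put $g(x)\coloneqq e$. The function $g$ takes finitely many values. The projection $\chi_\gamma$ onto $\bigoplus_{g(x)=\gamma}H_x$ commutes with $C_0(P)$, so
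\[
\sigma_i\coloneqq\sum_\gamma\chi_\gamma\otimes\lambda_\gamma
\]
is a unitary in $E\otimes\Cr$.

Let $T$ be pseudolocal of finite propagation. The $(x,y)$ entry of $\psi_iT\psi_i$ is $\varphi_{p(x)}T_{xy}\varphi_{p(y)}$ if $p(x)$ and $p(y)$ are both defined, and zero otherwise. If $p(x)\ne p(y)$ this entry is compact, because $\varphi_{p(x)}\varphi_{p(y)}=0$. Deleting all such entries leaves an operator $T'$ with the same image in $E$. By \eqref{eq:cocycle}, all but finitely many of the non-zero entries of $T'$ satisfy
\[
c(x,y)=c(x,p(x))\,c(y,p(y))^{-1}=g(x)g(y)^{-1}.
\]
Therefore
\[
\Phi(T')=\sum_{\gamma_1,\gamma_2}\chi_{\gamma_1}T'\chi_{\gamma_2}\otimes\lambda_{\gamma_1\gamma_2^{-1}}=\sigma_i(T'\otimes1)\sigma_i^*.
\]
The elements $T'$ are dense in $I_i$, so Lemma~\ref{lem:nil} gives $N^n=0$ on $K_*(E\otimes B)$.

Finally, $T\mapsto T\otimes1$ maps the extension of $D^*(P)/\Croe$ by $\Croe$ to the extension
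\[
0\to\Qroe\otimes B\to Q_P\otimes B\to E\otimes B\to0.
\]
By \eqref{eq:assembly} and naturality, $j_*\alpha=\partial\beta$ for some $\beta\in K_{*+1}(E\otimes B)$. Hence $N^nj_*\alpha=\partial N^n\beta=0$.
\end{proof}

\section{Consequences of Theorem~\ref{thm:nil}}\label{sec:consequences}

\subsection{The two halves of the shift}
Assume now that the action is also strongly ergodic, so that $\G\in\Croe$. Let $z_t\in Z$ be the centre of the cell containing $(o,t)$. Choose a unit vector $\xi_t\in H_{z_t}$ of mean zero, and recall that $\eta_t$ is the constant function $1$ on the level $t$. Together, the $\xi_t$ and $\eta_t$ form an orthonormal family.

Let $v$ be the isometry that sends $\eta_t$ to $\eta_{t+1}$ and fixes the orthogonal complement of the $\eta_t$. Define $w$ in the same way from the $\xi_t$. The unitary of the introduction is
\begin{equation}\label{eq:U}
U=vw^*+\langle\,\cdot\,,\xi_1\rangle\,\eta_1 .
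\end{equation}
The shift $\mathcal S$ of $H$ that moves each level to the next has finite propagation, so $v-1=\G(\mathcal S-1)$ lies in $\Croe$. So does $w-1$, because its entries have finite rank and $\delta(z_t,z_{t+1})\le3$. Hence $U-1\in\Croe$.

The isometries $v$ and $w$ are unitary modulo $\K$. We write $[v]$ and $[w]$ for the classes of $v\otimes1$ and $w\otimes1$ in $K_1(\Qroe\otimes B)$.

\begin{lemma}\label{lem:halves}
We have $N[w]=0$ and $N[v]=-[v]$, and $[v]$ has infinite order.
\end{lemma}

\begin{proof}
Since $\bar z_t\to o$, Lemma~\ref{lem:cocycle} and \eqref{eq:free} give $c(z_{t+1},z_t)=c(z_t,z_t)=e$ for large $t$. So $\Phi(w-1)=(w-1)\otimes1$, and $N[w]=0$.

By Proposition~\ref{prop:coaction}, $\Phi(v-1)=\Phi(\G)\Phi(\mathcal S-1)=0$. So $(\Phi\otimes\id_B)_*[v]=0$, while $(\iota\otimes\id_B)_*[v]=[v]$. This gives $N[v]=-[v]$.

The projection $1-vv^*$ has rank one. The index map of the exact sequence
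\[
0\to\K\otimes B\to\Croe\otimes B\to\Qroe\otimes B\to0
\]
therefore sends $[v]$ to $-[1]\in K_0(B)\cong K_0(\K\otimes B)$. This class has infinite order because $B$ has a tracial state, the product of the canonical traces.
\end{proof}

\subsection{Non-surjectivity of assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:U} we have $j_*[U]=[v]-[w]$. For all integers $k\neq0$ and $n\ge1$, Lemma~\ref{lem:halves} gives
\[
N^nj_*(k[U])=(-1)^nk[v]\ne0 .
\]
By Theorem~\ref{thm:nil}, the class $k[U]$ is not in the image of $\mu_c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS1} P.~Antonini, S.~Azzali and G.~Skandalis, \emph{Bivariant K-theory with $\mathbb R/\mathbb Z$-coefficients and rho classes of unitary representations}, J. Funct. Anal. \textbf{270} (2016), 447--481.

\bibitem{AAS2} P.~Antonini, S.~Azzali and G.~Skandalis, \emph{The Baum--Connes conjecture localised at the unit element of a discrete group}, Compos. Math. \textbf{156} (2020), 2536--2559.

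\bibitem{AS} R.~J. Archbold and J.~S. Spielberg, \emph{Topologically free actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. \textbf{37} (1994), 119--124.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{Bu1} U.~Bunke, \emph{Branched coarse coverings and transfer maps}, arXiv:2502.01497.

\bibitem{Bu2} U.~Bunke, \emph{Coarse cone quotients}, arXiv:2507.01412.

\bibitem{DN} C.~Dru\c{t}u and P.~W. Nowak, \emph{Kazhdan projections, random walks and ergodic theorems}, J. Reine Angew. Math. \textbf{754} (2019), 49--86.

\bibitem{HLS} N.~Higson, V.~Lafforgue and G.~Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002), 330--354.

\bibitem{HR95} N.~Higson and J.~Roe, \emph{On the coarse Baum--Connes conjecture}, in: Novikov conjectures, index theorems and rigidity, Vol.~2, London Math. Soc. Lecture Note Ser. 227, 1995, 227--254.

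\bibitem{HR00} N.~Higson and J.~Roe, \emph{Analytic K-homology}, Oxford University Press, 2000.

\bibitem{KSV} C.~Kitsios, T.~Schick and F.~Vigolo, \emph{Coarse Baum--Connes and warped cones: failure of surjectivity in odd degree}, arXiv:2504.21811.

\bibitem{dLVW} T.~de Laat, F.~Vigolo and J.~Winkel, \emph{Dynamical propagation and Roe algebras of warped spaces}, arXiv:2308.07006.

\bibitem{LVZ0} K.~Li, F.~Vigolo and J.~Zhang, \emph{Asymptotic expansion in measure and strong ergodicity}, J. Topol. Anal. \textbf{15} (2023), 361--399.

\bibitem{LVZ} K.~Li, F.~Vigolo and J.~Zhang, \emph{A Markovian and Roe-algebraic approach to asymptotic expansion in measure}, Banach J. Math. Anal. \textbf{17} (2023); arXiv:2008.12572.

\bibitem{Oz} N.~Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 691--695.

\bibitem{Roe} J.~Roe, \emph{Warped cones and property A}, Geom. Topol. \textbf{9} (2005), 163--178.

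\bibitem{Saw} D.~Sawicki, \emph{Warped cones violating the coarse Baum--Connes conjecture}, preprint, 2017.

\bibitem{WY} R.~Willett and G.~Yu, \emph{Higher index theory for certain expanders and Gromov monster groups, I}, Adv. Math. \textbf{229} (2012), 1380--1416.

\bibitem{Yu} G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

\end{thebibliography}

\end{document}
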